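# The simplest event shape in momentum space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute, to all loops, the momentum-space two-point event shape of heavy half-BPS scalars in planar $\mathcal N=4$ super Yang–Mills. At each loop order, and for any charge above the saturation threshold, it is an explicit integral of the squared octagon. At large charge $k$ it collapses to a back-to-back peak of angular width $1/k$. The profile of the peak is the Fourier transform of the squared octagon, and its Sudakov logarithms are governed by the octagon anomalous dimension. Outside the peak the event shape is exponentially small and one-loop exact. We also sum the saturated perturbative series at any coupling and show that the summed profile is positive.

## Introduction

An event shape records how fluxes at distant detectors are correlated in a state of definite total momentum [1,2]. It is rarely known beyond a few perturbative orders. Heavy operators help: the energy–energy correlator in certain heavy states of $\mathcal N=4$ sYM was recently found at finite large-charge coupling [3]. For scalar detectors, Mellin kernels are now available for any number of detectors and have been applied through one loop and in supergravity [4].

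Bercini and Kumar [5] took the source, the sink and both detectors to be heavy. The local correlator is then the square of the octagon [6,7]. They proved that, order by order, the large-charge event shape in *position space* is the squared octagon on the unit circle, and they proposed a finite-coupling completion. They left the back-to-back limit in momentum space open. In particular, they asked whether the octagon anomalous dimension $\Gamma_{\rm oct}$ plays the role there that the cusp anomalous dimension plays for energy correlators [8].

Here we determine the momentum-space event shape at all angles. Our main results are the finite-charge formula (16) and its large-charge limits (17)–(19). The question about $\Gamma_{\rm oct}$ is answered, in the affirmative, by (21) and (23). The position-space formula of [5], its $1/k$ correction and its finite-coupling form are obtained on the way, in (12).

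The perturbative statements rest on the same saturation property as [5]. By "finite coupling" we always mean the sum of the saturated series. We do not control the wrapping corrections that distinguish it from the full correlator at finite $k$ and finite coupling.

## The observable

We follow the conventions of [5], with $\lambda=g^2=g_{\rm YM}^2N/16\pi^2$. The operators $O_k$ have dimension $2k$, and the detectors $\mathcal O_k(n)$ are their light transforms. In the chosen R-symmetry component, each detector is joined by $k$ propagators to the source and by $k$ to the sink. We take $k\ge2$ and write $\nu=2k-2$.

The Wightman function of two detectors is

$$
W_k(x)=\langle O_k(x)\,\mathcal O_k(n)\,\mathcal O_k(n')\,O_k(0)\rangle\propto\frac{F_k(s)}{[(xn)(xn')]^{\nu+1}},\qquad s=\frac{x^2(nn')}{2(xn)(xn')},\tag{1}
$$

where $\operatorname{Im}x$ lies in the past cone and $F_k=1$ at tree level. In the notation of [5], $s=1/\gamma$ and $F_k=\mathcal G_k/\mathcal G_k^{(0)}$. In the rest frame of $x$, $s=\sin^2(\theta/2)$.

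**Momentum space.** Decompose $q=\omega n+\omega'n'+q_\perp$, and set $q_\parallel^2=2\omega\omega'(nn')$ and $w=|q_\perp|^2/q_\parallel^2$. Lorentz and scale invariance give

$$
\int d^4x\,e^{iqx}\,W_k(x)\propto\frac{(\omega\omega')^{\nu}}{(nn')\,q_\parallel^2}\,\sigma_k(w),\tag{2}
$$

normalized so that $\sigma_k=\delta(w)$ at tree level. In the rest frame of $q$, with angle $\vartheta$ between the detectors, the angular dependence of (2) is

$$
\mathcal E_k(w)=(1-w)^{-2\nu}\sigma_k(w),\qquad w=\cos^2(\vartheta/2).\tag{3}
$$

This is the event shape we compute. The back-to-back point is $w=0$.

**Input.** Let $G_k(u,v)$ be the local correlator divided by its tree-level value, with $u=x_{12}^2x_{34}^2/x_{14}^2x_{23}^2$ and $v=x_{13}^2x_{24}^2/x_{14}^2x_{23}^2$. The detectors sit at $x_2$ and $x_3$. We use three known results.

(i) *Saturation* [5,6,9]. At $\ell$ loops, $G_k^{(\ell)}=[\mathbb O^2]^{(\ell)}$ for all $k\ge k_*(\ell)$. Ref. [5] finds $k_*=\ell+1$ through seven loops.

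(ii) *The determinant* [7,10,11]. After a rescaling, Eqs. (2.13)–(2.17) of [11] say that $\mathbb O=\det(1-A)$, where $A$ acts on $L^2(0,\lambda)$ with kernel

$$
A(h,h')=\int_0^\infty dr\,\chi(r)\,J_0(2\sqrt{hr})\,J_0(2\sqrt{h'r}).\tag{4}
$$

The symbol is

$$
\chi=\frac{\cosh y+\cosh\xi}{\cosh y+\cosh\sqrt{r+\xi^2}},\qquad e^{-2\xi}=\frac uv,\qquad \cosh y+\cosh\xi=\frac1{2\sqrt{uv}}.\tag{5}
$$

(iii) *The null limit* [10,11]. As $y\to\infty$,

$$
\log\mathbb O=-\frac{\Gamma_{\rm oct}}{2\pi^2}y^2+\frac{C_{\rm oct}}8+\lambda\xi^2+o(1),\tag{6}
$$

with $\Gamma_{\rm oct}=\log\cosh2\pi g$ and $C_{\rm oct}=-\log(\sinh(4\pi g)/4\pi g)$. We use (6) order by order for real $\xi$, and at finite coupling only for $\xi=0$.

## The detector average

Take $(xn)$ and $(xn')$ negative imaginary and $s>0$. In terms of the retarded times $\tau_2,\tau_3$, define $a=\tau_2/(xn)$ and $a'=\tau_3/(xn')$. The detector limit gives

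$$u=(1-a)a'/s,\qquad v=a(1-a')/s,$$

and the tree-level propagators supply the weight $[a(1-a)a'(1-a')]^{-k}$.

Now translate the sink and source to $\pm x/2$. Real retarded times then correspond to $a=\frac12(1+i\tan\alpha)$ and $a'=\frac12(1+i\tan\alpha')$, with $|\alpha|,|\alpha'|<\pi/2$. On this contour

$$
u=\frac{e^{-it}}{4sc},\qquad v=\frac{e^{it}}{4sc},\qquad t=\alpha-\alpha',\qquad c=\cos\alpha\cos\alpha',\tag{7}
$$

and the weight is positive. The two light transforms become an average,

$$
F_k(s)=\langle G_k(u,v)\rangle_k,\qquad \langle f\rangle_k=\frac{\int d\alpha\,d\alpha'\,c^{\nu}f}{\int d\alpha\,d\alpha'\,c^{\nu}}.\tag{8}
$$

Applied to $u^{j_1}v^{j_2}$, Cauchy's beta integral turns (8) into the Mellin kernel of [2,5], so it is the same transform.

**A bound at any coupling.** Inserting (7) into (5) gives $\xi=it$ and

$$
\chi=\frac{S}{S+\mu_t(r)},\qquad S=sc,\qquad \mu_t(r)=\tfrac12\left(\cosh\sqrt{r-t^2}-\cos t\right).\tag{9}
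$$

We denote the corresponding determinant by $\mathbb O_t(S)$.

We have $\mu_t(0)=0$ and $4\mu_t'(r)=\prod_{j\ge1}\bigl(1+(r-t^2)/\pi^2j^2\bigr)$. Since $|t|<\pi$, it follows that $0\le\mu_t\le\mu_0$, and hence $0<\chi\le1$ on the whole contour. The determinant is therefore analytic along the contour, and it is the continuation from the Euclidean region.

The operator $A$ is multiplication by $\chi$, conjugated by the unitary Hankel transform and restricted to $(0,\lambda)$. So $0\le A\le1$, and $A$ increases with $\chi$. We conclude that

$$
0\le\mathbb O_t(S)\le\mathbb O_0(S)\le1,\qquad S>0.\tag{10}
$$

From now on we study

$$
F_k(s)=\bigl\langle\mathbb O_t(sc)^2\bigr\rangle_k .\tag{11}
$$

Appendix A shows that (11) is analytic in the coupling near $\lambda=0$ and along $\lambda>0$. By saturation, its $\ell$-loop coefficient is the exact gauge-theory answer whenever $k\ge k_*(\ell)$.

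**Position space.** The integrand of (11) is bounded and smooth. The weight concentrates at $\alpha=\alpha'=0$, with $\langle\alpha^2\rangle_k=1/2k+O(k^{-2})$. Laplace's method gives a complete expansion in $1/k$ at any coupling, starting with

$$
F_k(s)=\mathbb O_0(s)^2+\frac1k\left(\frac{\partial}{\partial t^2}-\frac s2\frac{\partial}{\partial s}\right)\mathbb O_t(s)^2\Big|_{t=0}+O(k^{-2}).\tag{12}
$$

For $s=\sin^2(\theta/2)$, $\mathbb O_0(s)$ is the octagon on the unit circle. The leading term is thus the main result of [5], in the finite-coupling form proposed there.

## The event shape in momentum space

Let $(xn)=-i\beta$ and $(xn')=-i\beta'$ with $\beta,\beta'>0$, and let $x_\perp$ be real. Then $s=1+b^2$, where $b^2=(nn')|x_\perp|^2/2\beta\beta'$. Inverting (2), with $E=\beta\omega$ and $E'=\beta'\omega'$, gives

$$
F_k(1+b^2)=\int_0^1dw\,\sigma_k(w)\;\mathbb E\,J_0\bigl(2b\sqrt{wEE'}\bigr).\tag{13}
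$$

Here $\mathbb E$ averages over independent $E,E'>0$ with density $E^\nu e^{-E}/\nu!$. These values of $x$ determine $W_k$ by analyticity, so (13) fixes $\sigma_k$ uniquely. Note that momentum space probes $s\ge1$, beyond the unit circle.

We solve (13) with a dispersion relation. Appendix A shows that $F_k$ is analytic off the negative axis and continuous up to the cut. It also shows that $|F_k(s)|\le C(1+|s|)^{-2}$, with $C$ independent of $k$. Cauchy's theorem then gives

$$
F_k(s)=\int_0^\infty\frac{\rho_k(m)\,dm}{m+s},\qquad \rho_k(m)=-\frac1\pi\operatorname{Im}\bigl\langle\mathbb O_t(-mc+i0)^2\bigr\rangle_k,\tag{14}
$$

together with $\int\rho_k\,dm=0$.

It remains to invert (13) for a single pole. Let $B,B'\in(0,1)$ be independent with density $\nu(1-B)^{\nu-1}$. Their product has density

$$
P_\nu(w)=\nu^2\int_w^1\frac{dB}{B}\bigl[(1-B)(1-w/B)\bigr]^{\nu-1},\tag{15}
$$

which we set to zero for $w\ge1$. By the beta–gamma identity, $BE$ and $B'E'$ are independent unit exponential variables. Hence, for $M\ge1$,

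$$
\int_0^1dw\,P_\nu(Mw)\,\mathbb E\,J_0\bigl(2b\sqrt{wEE'}\bigr)=\frac1M\int_0^\infty\!\!\int_0^\infty dz\,dz'\,e^{-z-z'}J_0\bigl(2b\sqrt{zz'/M}\bigr)=\frac1{M+b^2}.
$$

Set $M=1+m$ and integrate against $\rho_k$. All integrals converge absolutely because $|J_0|\le1$, and we obtain

$$
\boxed{\;\mathcal E_k(w)=(1-w)^{-2\nu}\int_0^{1/w-1}dm\,\rho_k(m)\,P_\nu\bigl((1+m)w\bigr).\;}\tag{16}
$$

At a fixed loop order, $F_k^{(\ell)}$ grows logarithmically and (14) needs one subtraction, which we make at $s=1$. This replaces $P_\nu(Mw)$ by $P_\nu(Mw)-\delta(w)/M$ and adds $F_k^{(\ell)}(1)\delta(w)$. On a smooth test function the subtracted kernel is $O(M^{-2})$, so the $m$ integral converges. Thus (16) also holds order by order for $w>0$. The contact term is fixed by $\int\sigma_k\,dw=F_k(1)$.

**Large charge.** Put $\eta=\cos(\vartheta/2)$ and define the double-scaling variable

$$p=2\nu\eta\simeq2k(\pi-\vartheta).$$

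In Appendix B we prove that, at any fixed $\lambda>0$,

$$
\boxed{\;\lim_{k\to\infty}\ \sup_{0<w<1}\left|\frac{\mathcal E_k(w)}{4\nu^2}-\Sigma(p)\right|=0,\;}\tag{17}
$$

where

$$
\boxed{\;\Sigma(p)=\frac12\int_0^\infty b\,db\,J_0(pb)\,\mathbb O_0(1+b^2)^2=\frac12\int_0^\infty dm\,\rho_\infty(m)\,K_0\bigl(p\sqrt{1+m}\bigr).\;}\tag{18}
$$

Here $\rho_\infty$ is (14) with the average replaced by the value at $t=0$, $c=1$. Order by order, the same limit holds at each fixed $p>0$.

Outside the peak, (17) only says that the event shape is small. Appendix B also gives the asymptotic form there, uniformly for $\nu\eta\ge2$:

$$
\boxed{\;\mathcal E_k=\frac{8\sqrt\pi\,\lambda}{\sqrt\nu}\;\frac{1-\eta}{\eta^{5/2}(1+\eta)^{2\nu}}\left[1+O\!\left(\frac{\log^2\nu\eta}{\nu\eta}\right)\right].\;}\tag{19}
$$

This holds both order by order and at finite coupling. All higher loops fall into the error term, so at fixed angle the leading large-charge behavior is one-loop exact. Together, (17) and (19) cover every angle.

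## Properties

**Positivity.** Scalar detectors obey no general positivity condition, but the peak is positive. To see this we use the free-fermion reading of the octagon [5,12]. The projection kernel $\int_0^\lambda dh\,J_0(2\sqrt{hr})J_0(2\sqrt{hr'})$ defines the Bessel point process $\{r_i\}$, and

$$
\mathbb O_0(s)=\mathbb E\prod_i\bigl(1-\chi(r_i)\bigr)=\mathbb E\prod_i\frac{\mu_0(r_i)}{\mu_0(r_i)+s}.
$$

Each factor is the Laplace transform of $e_i/\mu_0(r_i)$, where the $e_i$ are independent unit exponential variables. Let $X=\sum_ie_i/\sinh^2(\sqrt{r_i}/2)$, summed over two independent copies of the process. Then $\mathbb O_0(s)^2=\mathbb E\,e^{-sX}$.

Almost surely $0<X<\infty$, since $\mathbb O_0$ tends to $1$ as $s\to0$ and to $0$ as $s\to\infty$. Inserting this representation in (18) gives

$$
\Sigma(p)=\mathbb E\left[\frac{e^{-X}}{4X}\,e^{-p^2/4X}\right].\tag{20}
$$

At every coupling the peak is a positive mixture of Gaussians. In particular it is completely monotone in $p^2$. This is positivity in the kinematics, distinct from the positivity in the coupling studied in [13].

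The area of the peak is $\int\Sigma\,dp^2=\mathbb O_0(1)^2$. So the position-space value at $\theta=\pi$ found in [5] is the total weight of the momentum-space peak.

**Back-to-back limit.** In (18) the octagon is evaluated at $\xi=0$ and $\sinh(y/2)=b$. Small $p$ therefore probes the null limit (6). In Appendix C we show that, at $\ell$ loops and fixed $k\ge k_*(\ell)$,

$$
\mathcal E_k(w)=\frac{d\mathcal S_k}{dw}+O(\log^{2\ell+2}w),\qquad w\to0,\tag{21}
$$

where

$$
\mathcal S_k=e^{C_{\rm oct}/4}\,e^{-\frac{\Gamma_{\rm oct}}{\pi^2}\partial_\epsilon^2}\left[\Bigl(\frac4w\Bigr)^{\epsilon}\frac{\Gamma(1+\epsilon)}{\Gamma(1-\epsilon)}\frac{\Gamma(\nu+1)^2}{\Gamma(\nu+1+\epsilon)^2}\bigl\langle c^\epsilon e^{-2\lambda t^2}\bigr\rangle_k\right]_{\epsilon=0}.\tag{22}
$$

This fixes every term $w^{-1}\log^jw$ at every loop order. For the scaling function, the same statement holds with $w\to p^2$ in (21) and with the bracket in (22) replaced by $(16/p^2)^\epsilon\,\Gamma(1+\epsilon)/\Gamma(1-\epsilon)$. Its leading logarithms form the Sudakov factor

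$$\exp\left[-\frac{\Gamma_{\rm oct}}{\pi^2}\log^2\frac{16}{p^2}\right].$$

At finite coupling these logarithms sum to a finite height, $\Sigma(0)=\frac14\int_1^\infty ds\,\mathbb O_0(s)^2$. This is the mechanism found by Parisi and Petronzio in QCD [14]. The anomalous dimension remains visible in the derivatives at $p=0$. From (20),

$$
\left(-\partial_{p^2}\right)^j\Sigma\big|_{p=0}=\frac1{4^{j+1}j!}\int_0^\infty db^2\,b^{2j}\,\mathbb O_0(1+b^2)^2 .
$$

As $j\to\infty$ the integral moves to large $L=\log4b^2$. There $y=L+O(e^{-L})$, and (6) makes the integrand Gaussian in $L$. Therefore

$$
\left(-\partial_{p^2}\right)^j\Sigma\big|_{p=0}\sim\frac{e^{C_{\rm oct}/4}}{16^{j+1}j!}\sqrt{\frac{\pi^3}{\Gamma_{\rm oct}}}\;\exp\frac{\pi^2(j+1)^2}{4\Gamma_{\rm oct}}.\tag{23}
$$

The peak is smooth but not analytic at $p=0$, and $\Gamma_{\rm oct}$ sets the growth of its derivatives at any coupling.

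**Collinear limit.** As $w\to1$, only small $m$ enters (16). Appendix A gives

$$
\rho_k(m)=8\lambda a_k\,m+O\bigl(m^2\log^2(2+1/m)\bigr),\qquad a_k=\left\langle\frac{\alpha-\alpha'}{\tan\alpha-\tan\alpha'}\right\rangle_k=1+O(1/k),\tag{24}
$$

uniformly in $k$ and $m>0$. The linear term is one-loop exact; it is the discontinuity of the collinear logarithm discussed in [5,11]. Near $w=1$ we have $P_\nu(w)\simeq\nu!^2(1-w)^{2\nu-1}/(2\nu-1)!$, so at fixed $k$

$$
\mathcal E_k\simeq8\lambda a_k\,\frac{\nu!^2}{(2\nu+1)!}\,\sin^2\frac\vartheta2,\qquad \vartheta\to0 .
$$

At large $k$ this agrees with (19).

**Weak coupling.** We compare with two independent results.

First, the finite-charge one-loop formula of [5] gives $F_2^{(1)}=\frac{19}3\,s\log s+O(s)$. By (24) this requires $a_2=19/24$. To compute $a_2$, write the ratio in (24) as

$$\int_0^1\frac{dz}{1+[z\tan\alpha+(1-z)\tan\alpha']^2}.$$

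At $k=2$, $\tan\alpha$ has characteristic function $(1+|\zeta|)e^{-|\zeta|}$. This gives

$$
a_2=\int_0^1dz\int_0^\infty d\zeta\,e^{-2\zeta}\bigl(1+z\zeta\bigr)\bigl(1+(1-z)\zeta\bigr)=\frac{19}{24},
$$

as required.

Second, at $k=1$ the kernel degenerates to $P_0=\delta(1-w)$. The one-loop $\mathbf{105}$ result of [5] has $\rho_1=4\lambda\log(1+m)$. Then (16) gives $-4\lambda\,w^{-1}\log w$, the known one-loop angular dependence [2].

**Three detectors.** The bound (10) also controls a higher-point event shape. Take source and sink to be the symmetrized trace $\operatorname{Tr}Z_1^kZ_2^kZ_3^k$, and the detectors to be the light transforms of $\operatorname{Tr}\bar Z_i^{2k}$. The planar graph has three quadrilateral faces, each bounded by the source, two detectors and the sink.

Assume, in analogy with (i), the standard large-charge rule that each such face contributes one octagon [6,15]. Each detector then has its own angle $\alpha_i$ with weight $\cos^\nu\alpha_i$, and each face has the kinematics (7). By (10) and Laplace's method, the position-space event shape divided by its tree-level value tends, at any coupling, to

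$$
\prod_{1\le i<j\le3}\mathbb O_0\bigl(\sin^2(\theta_{ij}/2)\bigr).\tag{25}
$$

## Outlook

We have found that the heavy event shape in momentum space is a positive peak of width $1/k$, controlled by $\Gamma_{\rm oct}$, with a one-loop exact tail.

The main open point is wrapping at finite coupling. In position space, (8) shows what would suffice: that $G_k\to\mathbb O^2$ uniformly near $\alpha=\alpha'=0$, and that $|G_k|\le(2/c)^{o(k)}$ elsewhere on the contour. We have not proved either property. Momentum space would need similar control in the cut $s$-plane.

It would also be interesting to transform (25) to momentum space. The tree-level result there is supported on coplanar configurations [4], and we expect a similar peak around them.

# SUPPLEMENTAL MATERIAL

## Appendix A: The octagon in the cut plane

In Appendices A and B, constants may depend on the coupling or the loop order, but not on $t$, $S$ or $k$. We set $\kappa=\cos(t/2)$ and note that

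$$c=\tfrac12\bigl(\cos t+\cos(\alpha+\alpha')\bigr)\le\kappa^2.$$

**Rotating the contour.** We use $\mu$ as the integration variable in (4). The inverse of (9) is

$$
r(\mu)=t^2+Y^2,\qquad \cosh^2\frac Y2=\kappa^2+\mu,\qquad \operatorname{Re}Y\ge0,\quad|\operatorname{Im}Y|\le\pi,\tag{A1}
$$

and $r(\mu)$ is analytic off $(-\infty,-\kappa^2]$. In this half-strip, $|Y/\sinh(Y/2)|\le C(1+|Y|)/\sqrt{1+|\mu|}$. For $|\mu|\le2$ this follows by compactness, and otherwise from $\sinh^2(Y/2)=\mu-\sin^2(t/2)$. Hence

$$
|r'(\mu)|=\left|\frac{4Y}{\sinh Y}\right|\le\frac{C(1+|Y|)}{\sqrt{|\kappa^2+\mu|\,(1+|\mu|)}}.\tag{A2}
$$

Adding $t^2$ to a complex number does not increase the absolute imaginary part of its square root, so $|\operatorname{Im}\sqrt r|\le\pi$. We also have $|Y|\le|\sqrt r|+\pi$ and $e^{|\sqrt r|}\le C(1+|\mu|)$.

The product of Bessel functions in (4) is a rank-one operator. Using $|J_0(z)|^2\le Ce^{2|\operatorname{Im}z|}/(1+|z|)$, its trace norm obeys

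$$
\int_0^\lambda dh\,|J_0(2\sqrt{hr})|^2\le\frac C{1+|Y|}.
$$

Now rotate the integration ray to $\arg\mu=\frac25\arg S$. This continues $A$ analytically to $|\arg S|\le5\pi/4$. On the rotated ray $\operatorname{Re}\mu\ge0$ and $|S+\mu|\ge\cos(3\pi/8)(|S|+|\mu|)$. Therefore

$$
\|A\|_1\le C\int_0^\infty\frac{|S|}{|S|+\mu}\,\frac{d\mu}{\sqrt{(\kappa^2+\mu)(1+\mu)}}.\tag{A3}
$$

The right-hand side is at most $N_0\log(2+|S|)$ for some $N_0$, and it vanishes uniformly as $S\to0$. Since $|\det(1-A)|\le e^{\|A\|_1}$, we obtain $|\mathbb O_t(S)|\le(2+|S|)^{N_0}$ in the whole sector.

**Decay.** For $S>0$, (10) and (6) give $\mathbb O_t(S)\le C_M(1+S)^{-M}$ for every $M$. Let $L=\log S$ and consider

$$
\log|\mathbb O_t(e^L)|+\operatorname{Re}L\left[M-(M+N_0)\frac{4\operatorname{Im}L}{5\pi}\right]
$$

on the half-strip $\operatorname{Re}L\ge0$, $0\le\operatorname{Im}L\le5\pi/4$. This function is subharmonic, bounded above on the boundary, and grows at most linearly. By the Phragmén–Lindelöf principle it is bounded above throughout.

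For $\operatorname{Im}L\le\pi$ the bracket is at least $(M-4N_0)/5$. The lower half-plane follows by conjugation. Since $M$ is arbitrary,

$$
|\mathbb O_t(S)|\le C'_M(1+|S|)^{-M},\qquad|\arg S|\le\pi,\tag{A4}
$$

for every $M$.

Finally, $1+|s|c\ge c(1+|s|)$ and $\langle c^{-2}\rangle_k=\nu^2/(\nu-1)^2\le4$. This gives the bounds used in (14),

$$
|F_k(s)|\le C(1+|s|)^{-2},\qquad|\rho_k(m)|\le C(1+m)^{-2}.\tag{A5}
$$

**Complex coupling.** Rescale $h\to\lambda h$, and let $g$ be bounded with $|\operatorname{Im}g|\le1/10$. The product of Bessel functions is then at most $C(1+|\mu|)^{2/5}$. So (A3) still holds with the factor $(1+\mu)^{-1/2}$ omitted. In particular, $\mathbb O_t(S)$ is analytic in the coupling and uniformly bounded for bounded $S$.

It follows that $F_k(s)$, $\rho_k(m)$ (defined through the discontinuity) and $\mathcal E_k(w)$ at $w>0$ are analytic in the coupling. Their Taylor coefficients may be computed under the integrals.

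**Loop orders.** Expanding the Bessel functions shows that $\mathbb O^{(\ell)}$ is a polynomial in the moments

$$
q_j=j\int_0^\infty dr\,r^{j-1}\chi=\int_0^\infty\frac{S\,d\mu}{(S+\mu)^2}\,r(\mu)^j,\tag{A6}
$$

homogeneous of degree $\ell$ when $q_j$ is given degree $j$. On the rotated ray $|r|\le C\log^2(2+|\mu|)$. Hence

$$
|F_k^{(\ell)}(s)|\le C\log^{2\ell}(2+|s|),\qquad|\rho_k^{(\ell)}(m)|\le C\log^{2\ell}(2+m).\tag{A7}
$$

**Small $m$.** Let $m\le1/2$ and $S=-mc\pm i0$, so that $|S|\le m\kappa^2$. Drop the factor $(1+\mu)^{-1/2}$ in (A3) and split the integral at $\mu=\kappa^2$. This gives $\|A\|_1\le Cm\log(1/m)$, and so

$$
\mathbb O_t^2=1-2\operatorname{tr}A+O(m^2\log^2m).
$$

The trace is

$$
\operatorname{tr}A=\int_0^\infty d\mu\,\frac{S\,D(\mu)}{S+\mu},\qquad D(\mu)=r'(\mu)\int_0^\lambda dh\,J_0(2\sqrt{hr})^2.
$$

Its pole contributes $\langle2mc\,D(mc)\rangle_k$ to $\rho_k$.

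By (A2), $D$ is analytic and bounded by $C/\kappa$ for $|\mu|\le3\kappa^2/4$. Cauchy's estimate then gives $mc\,D(mc)=mc\,D(0)+O(m^2)$, with $D(0)=4\lambda t/\sin t$. Since $\sin t/c=\tan\alpha-\tan\alpha'$, this proves (24) for $m\le1/2$. For $m>1/2$ it follows from (A5).

The small-$m$ argument is uniform for small complex $\lambda$. Together with (A7), it shows that (24) also holds order by order.

## Appendix B: The large-charge limit

**The peak.** Let $\phi(z)=(1-z/\nu)_+^{\nu-1}$, so that $\phi(z)\le e^{-z/2}$. With $p=2\nu\sqrt w$,

$$
\frac{P_\nu(w)}{\nu^2}=\int_0^\infty\frac{dz}z\,\phi(z)\,\phi\Bigl(\frac{p^2}{4z}\Bigr),\qquad 2K_0(p)=\int_0^\infty\frac{dz}z\,e^{-z}\,e^{-p^2/4z}.\tag{B1}
$$

We have $|\phi(z)-e^{-z}|\le Cz\,e^{-z/4}/\nu$. For $z\le\nu/2$ this follows by expanding $\log\phi$. For $z>\nu/2$ both terms are at most $e^{-z/2}$.

All factors in (B1) are at most one, so

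$$
\sup_{w>0}\left|\frac{P_\nu(w)}{\nu^2}-2K_0(p)\right|\le2\int_0^\infty\frac{dz}z\,|\phi(z)-e^{-z}|=O(1/\nu).
$$

Using (A5) in (16), we find, uniformly in $w$,

$$
\frac{\sigma_k(w)}{4\nu^2}=\frac12\int_0^\infty dm\,\rho_k(m)\Bigl[K_0\bigl(p\sqrt{1+m}\bigr)-K_0(p)\Bigr]+O(1/\nu).\tag{B2}
$$

The subtraction is allowed because $\int\rho_k\,dm=0$. Since $zK_1(z)\le1$, the bracket is at most $\frac12\log(1+m)$ in absolute value, for all $p$.

The function $\mathbb O_t(-mc+i0)$ is bounded, and it is continuous at $\alpha=\alpha'=0$. Hence $\rho_k\to\rho_\infty$ pointwise. By (A5) and dominated convergence, (B2) tends uniformly to the second expression in (18). The first expression follows from

$$\int_0^\infty p\,dp\,J_0(pb)K_0(p\sqrt M)=\frac1{M+b^2}$$

and Hankel inversion.

It remains to include the factor $(1-w)^{-2\nu}$. For bounded $p$ it tends to one uniformly. For large $p$, (19) gives $\mathcal E_k/4\nu^2=O(p^{-5/2})$, while $\Sigma(p)\to0$. This proves (17).

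At a fixed loop order and fixed $p>0$, dominated convergence applies instead with (A7) and the bound $P_\nu/\nu^2\le2K_0(p/2)$, which follows from (B1).

**The tail.** In (15), substitute $B=\eta e^{\beta}$ and then $z=2\sqrt\eta\,\sinh(\beta/2)/(1-\eta)$. This gives

$$
\begin{aligned}
P_\nu(\eta^2)&=\frac{\nu^2(1-\eta)^{2\nu-1}}{\sqrt\eta}\int_{-1}^1\frac{(1-z^2)^{\nu-1}\,dz}{\sqrt{1+z^2(1-\eta)^2/4\eta}}\\
&=\sqrt\pi\,\nu^{3/2}\,\frac{(1-\eta)^{2\nu-1}}{\sqrt\eta}\left[1+O\Bigl(\frac1{\nu\eta}\Bigr)\right],
\end{aligned}\tag{B3}
$$

because $z^2$ has mean $1/(2\nu+1)$ under the weight $(1-z^2)^{\nu-1}$.

In (16), set $1+m=(1+\delta\tau)^2$ with $\delta=(1-\eta)/\eta$ and $0<\tau<1$. Then

$$
\sigma_k=\sqrt\pi\,\nu^{3/2}\frac{(1-\eta)^{2\nu-1}}{\sqrt\eta}\int_0^1d\tau\,2\delta\sqrt{1+\delta\tau}\,(1-\tau)^{2\nu-1}\rho_k(m)\left[1+O\Bigl(\frac1{\nu\eta}\Bigr)\right].
$$

Insert (24), with $m=2\delta\tau+\delta^2\tau^2$. The leading term of the integral is

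$$\frac{32\lambda a_k\delta^2}{2\nu(2\nu+1)}.$$

The remaining terms carry an extra factor $\delta\tau\log^2(2+1/\delta\tau)$, times a function of $\delta\tau$ of at most polynomial growth. Since $(1-\tau)^{2\nu-1}\le e^{-\nu\tau}$ and $\delta/\nu\le1/\nu\eta\le1/2$, their relative size is $O(\log^2(\nu\eta)/\nu\eta)$. Using $a_k=1+O(1/k)$ and multiplying by $(1-\eta^2)^{-2\nu}$ gives (19).

## Appendix C: Sudakov logarithms

We work at fixed $\ell$ and $k\ge2$. For $|\mu|\ge2$ on the rotated ray, (A1) gives

$$r=t^2+\log^24\mu+O(\log|\mu|/|\mu|).$$

Replacing $r$ by $t^2+\log^24\mu$ in (A6) therefore changes $q_j$ by at most $C\log^{2j}(2+|S|)/|S|$. The resulting integral is a polynomial in $\log4S$ and $t^2$.

For real $\xi$, the same calculation gives the same polynomial with $t^2=-\xi^2$, and there $y=\log4S+O(1/S)$. So (6) identifies the corresponding polynomial for $\mathbb O^{(\ell)}$, also for our values of $t$ and for complex $S$.

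The averages $\langle c^{-1}|\log c|^j\rangle_k$ are finite. We conclude that, for large $|s|$ with $|\arg s|\le\pi$,

$$
F_k(s)=e^{C_{\rm oct}/4}\,e^{-\frac{\Gamma_{\rm oct}}{\pi^2}\partial_\epsilon^2}\Bigl[(4s)^\epsilon\bigl\langle c^\epsilon e^{-2\lambda t^2}\bigr\rangle_k\Bigr]_{\epsilon=0}+O\!\left(\frac{\log^{2\ell}|s|}{|s|}\right)\tag{C1}
$$

at $\ell$ loops.

The spectral density of $s^\epsilon$ is $-m^\epsilon\sin(\pi\epsilon)/\pi$. Replace $m^\epsilon$ by $M^\epsilon$, where $M=1+m$. The total remainder in $\rho_k^{(\ell)}$ is then $O(\log^{2\ell}(1+M)/M)$. Since $P_\nu(w)\le\nu^2\log(1/w)$, it contributes $O(\log^{2\ell+2}w)$ to (16).

In the main term, extending the integral from $M>1$ to $M>0$ costs only $O(\log w)$. The moments of the beta distribution give

$$
-\frac{\sin\pi\epsilon}\pi\int_0^\infty dM\,M^\epsilon P_\nu(Mw)=\frac{\Gamma(1+\epsilon)}{\Gamma(1-\epsilon)}\,\frac{\Gamma(\nu+1)^2}{\Gamma(\nu+1+\epsilon)^2}\,\frac{d}{dw}w^{-\epsilon}.
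$$

The prefactor $(1-w)^{-2\nu}=1+O(w)$ affects only the remainder. This proves (21) and (22).

For $\Sigma$, set $t=0$ and $c=1$, and repeat the argument with

$$\tfrac12\int_0^\infty dM\,M^\epsilon K_0(p\sqrt M)=4^\epsilon\,\Gamma(1+\epsilon)^2\,p^{-2-2\epsilon}.$$
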